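\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{fullpage}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\NX}{\mathfrak{N}_X}
\newcommand{\NY}{\mathfrak{N}_Y}
\newcommand{\DA}{\mathcal{D}(A^{\infty})}
\newcommand{\DAs}{\mathcal{D}((A^{*})^{\infty})}
\newcommand{\Bb}{\overline{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\numberwithin{equation}{section}

\title{A Short Proof of Higher Order Gaussian Bounds from Hypoellipticity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ generate a strongly continuous semigroup on $L^p$ of a locally doubling metric measure space.
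Street proved that hypoelliptic estimates for $\partial_t-A$ and $\partial_t-A^*$, uniform across scales, imply higher order Gaussian bounds for the heat kernel and its derivatives.
We give a short proof of the full theorem.
A truncation argument lets us treat the kernel itself as a local solution, and a single application of Taylor's formula, at a single scale, then gives the bound.
The proof needs no exponential decay for the adjoint semigroup, and it shows that one of the two hypoellipticity hypotheses on $A^*$ can be dropped.
\end{abstract}

\section{Introduction}
Let $T(t)$ be a strongly continuous semigroup, with generator $A$, on $L^p$ of a doubling metric measure space $(\M,\rho,\mu)$, where $1<p<\infty$.
A Gaussian bound of order $m=2\kappa$ for its kernel is an inequality of the type
\begin{equation}\label{Eqn::Model}
    |K_t(x,y)|\leq \frac{C}{\mu\big(B(x,\rho(x,y)+t^{1/m})\big)}
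    \exp\bigg(-c\Big(\frac{\rho(x,y)^m}{t}\Big)^{1/(m-1)}\bigg).
\end{equation}
Street \cite[Theorem 3.3]{Street} derived local versions of \eqref{Eqn::Model}, with derivatives in all three variables, from scale-invariant interior estimates for solutions of the two heat equations.
His theorem is the abstract input for Gaussian bounds for maximally subelliptic operators, in the interior \cite[Section 4]{Street} and up to the boundary \cite{StreetBoundary}.
The purpose of this paper is to give a simpler proof.

The only earlier proof we know is the one in \cite[Section 5]{Street}, which passes through twenty-one lemmas and propositions.
It first obtains on-diagonal and off-diagonal operator bounds for both $T(t)$ and $T(t)^*$.
It then cuts the integral $\int K_{t/2}(x,z)K_{t/2}(z,y)\,d\mu(z)$ into two regions.
In each region an exponentially small factor at the scale $\rho(x,y)$ meets a factor at the scale $t^{1/m}$, and part of the exponential is spent on reconciling the scales.
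The regularity of the integral requires a separate study of pairings of weakly continuous functions.

We replace all of these steps by two observations, stated here for the undifferentiated kernel.
\begin{enumerate}[(1)]
    \item The kernel is an orbit: $K_{t+s}(\cdot,y)=T(t)K_s(\cdot,y)$. If $s$ is held fixed, all time derivatives fall on one factor, and the regularity of the kernel is that of orbits.
    \item Remove from $K_\epsilon(\cdot,y)$ its part on a ball about $x$ of radius comparable to $\rho(x,y)$. By duality, the removed part is bounded and tends weakly to zero with $\epsilon$. What remains is an initial datum which vanishes near $x$. Its norm may blow up as $\epsilon\downarrow0$, but its orbit stays bounded \emph{on the ball}, and an interior estimate sees nothing else.
\end{enumerate}
The proof thus consists of one interior estimate (Proposition \ref{Prop::Interior}, which rests on one covering lemma), these two observations, and Taylor's formula.
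Only one scale occurs in the final bound, and derivatives are estimated on only one side. As a result, the proof uses fewer hypotheses (Remark \ref{Rmk::Fewer}).

\begin{remark}
Several ingredients are borrowed.
Obtaining the exponential from Gevrey regularity in $t$ and Taylor's formula at $t=0$ is the method of Jerison and S\'anchez-Calle \cite{JSC}, who credit the idea to Stein.
Hebisch \cite{Hebisch} carried it to higher order; see also \cite[Chapter 8]{StreetBook}.
Proposition \ref{Prop::Interior} is a form of the Gevrey estimate in \cite[Section 5.3]{Street}.
We prove it by the same iteration, with the standard covering argument \cite[Chapter I]{Stein} performed once, in space-time.
Bounding a fundamental solution first by duality and then by local regularity at the distance to the pole is familiar for differential operators; see, for example, \cite{HofmannKim,DKL}.
In the abstract setting the hypotheses apply only to functions with values in $\DA$, so the kernel cannot simply be inserted into them.
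The truncation in (2) is what overcomes this.
\end{remark}

\section{The Setting and Assumptions}\label{Section::Setting}
The hypotheses below are those of \cite[Section 2]{Street}, with the same numbering and lighter notation.
Let $(\M,\rho)$ be a metric space carrying a $\sigma$-finite Borel measure $\mu$.
Open balls are written $B(x,\delta)$, and their closures $\Bb(x,\delta)$.
For open $O\subseteq\M$, $C(O)$ is the Banach space of bounded continuous functions, and $C_{\mathrm{loc}}(O)$ is the space of all continuous functions with the compact-open topology.

Let $p,q\in(1,\infty)$ be conjugate exponents, and let $T(t)$ be a strongly continuous semigroup on $L^p=L^p(\M,\mu)$ with generator $A$.
Choose $M_0\geq1$ and $\omega_0\in\R$ with $\|T(t)\|\leq M_0e^{\omega_0t}$.
Adjoints refer to the pairing $\langle g,f\rangle=\int g\overline{f}\,d\mu$.
We use the following textbook facts \cite{EN}.
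\begin{itemize}
    \item $T(t)^*$ is a strongly continuous semigroup on $L^q$, with generator $A^*$.
    \item The space $\DA=\bigcap_k\mathcal{D}(A^k)$, topologized by the seminorms $\|A^k\phi\|_p$, is dense in $L^p$.
    \item For $\phi\in\DA$, the orbit $T(t)\phi$ is a smooth map $[0,\infty)\to\DA$, with $k$-th derivative $A^kT(t)\phi=T(t)A^k\phi$.
\end{itemize}

The remaining data are a real number $m=2\kappa\geq2$, a radius $\delta_0\in(0,\infty]$, sets $\NX,\NY\subseteq\M$, continuous linear maps $X:\DA\to L^p$ and $Y:\DAs\to L^q$, and non-decreasing functions $S_X,S_Y:(0,\infty)\to(0,\infty)$.
Put
\[
    V_X(x,\delta):=S_X(\delta)\,\mu(B(x,\delta))^{1/p},\qquad V_Y(y,\delta):=S_Y(\delta)\,\mu(B(y,\delta))^{1/q}.
\]
\emph{Each definition and assumption in this section is written for $(A,p,\NX,X,S_X)$, and is also made for $(A^*,q,\NY,Y,S_Y)$ with the same constants.}

Call $\phi\in\DA$ \emph{flat} on a ball if $A^k\phi$ vanishes on that ball for every $k\geq0$.

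\begin{assumption}[Locality]\label{A::Locality}
    For $x\in\NX$ and $0<\delta<\delta_0$, each $f\in L^p$ which vanishes on $\Bb(x,\delta)$ is an $L^p$ limit of functions flat on $B(x,\delta)$.
\end{assumption}

\subsection{Assumptions on the measure}
\begin{assumption}[Positivity]\label{A::Positivity}
    Non-empty open subsets of $\Omega_X:=\bigcup_{x\in\NX}B(x,\delta_0)$ have positive measure.
\end{assumption}

Since $\mu$ is $\sigma$-finite, disjoint families of balls in $\Omega_X$ are countable, and so $\Omega_X$ is separable.
On open subsets of $\Omega_X$, continuous representatives are therefore unique and can be patched together. We always use them when they exist.

\begin{assumption}[Doubling]\label{A::Doubling}
    For some $D_1\geq1$, we have $\mu(B(z,2r))\leq D_1\mu(B(z,r))<\infty$ whenever $x\in\NX$, $r>0$, and $\rho(x,z)+2r<\delta_0$.
\end{assumption}

\subsection{Hypoellipticity assumptions}
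\begin{definition}
    Let $I$ be an open interval. A map $v:I\to\DA$ is a \emph{$(z,r)$-heat function} if it has two properties.
    First, for some $\tau_0\in I$ it is smooth on each of $I\cap(-\infty,\tau_0)$ and $I\cap[\tau_0,\infty)$.
    Second, $\tau\mapsto v(\tau)|_{B(z,r)}$ is a smooth map $I\to L^p(B(z,r))$ whose $j$-th derivative is $\big((r^m(A-\omega_0))^jv\big)\big|_{B(z,r)}$, for all $j\geq1$.
\end{definition}

Norms on subsets of $\R\times\M$ are taken with respect to $d\nu:=dt\times d\mu$.

\begin{assumption}[Hypoellipticity I]\label{A::HypoI}
    For some $a_1\in(0,1/2]$, the following hold whenever $x\in\NX$, $0<\delta<\delta_0$, and $v$ is an $(x,\delta)$-heat function on $(-1/2,1/2)$.
    \begin{enumerate}[(i)]
        \item $Xv$ restricts to a smooth map $(-a_1,a_1)\to C(B(x,a_1\delta))$.
        \item On $(-a_1,a_1)\times B(x,a_1\delta)$, we have $|Xv|\leq V_X(x,\delta)^{-1}\|v\|_{L^p((-1/2,1/2)\times B(x,\delta/2))}$.
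        \item On the same set, $\partial_\tau Xv=\delta^mX(A-\omega_0)v$.
    \end{enumerate}
\end{assumption}

\begin{assumption}\label{A::DoublingS}
    For some $D_2\geq1$, we have $S_X(2\delta)\leq D_2S_X(\delta)$ for all $\delta>0$.
\end{assumption}

\begin{assumption}[Hypoellipticity II]\label{A::HypoII}
    For some $C_1\geq1$ and $a_2\in(0,1]$,
    \[
        \|\partial_\tau v\|_{L^p((-a_2,a_2)\times B(z,a_2r))}\leq C_1\|v\|_{L^p((-1,1)\times B(z,r))}
    \]
    whenever $x\in\NX$, $r>0$, $\rho(x,z)+r<\delta_0$, and $v$ is a $(z,r)$-heat function on $(-1,1)$.
\end{assumption}

\section{The Main Result}
Under Assumptions \ref{A::Locality}--\ref{A::HypoII} we prove Theorems 3.1 and 3.3 of \cite{Street}.
The first is needed to define the kernel which the second estimates.

\begin{theorem}\label{Thm::Operators}
    There are open sets $U_X,U_Y\subseteq(0,\infty)\times\M$, containing $(0,\infty)\times\NX$ and $(0,\infty)\times\NY$ respectively, with the following property.
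    If $U_{X,t}$ and $U_{Y,t}$ denote their slices at time $t>0$, then $\phi\mapsto XT(t)\phi|_{U_{X,t}}$ and $\psi\mapsto YT(t)^*\psi|_{U_{Y,t}}$ have continuous extensions
    \[
        P^X_t:L^p\to C_{\mathrm{loc}}(U_{X,t}),\qquad P^Y_t:L^q\to C_{\mathrm{loc}}(U_{Y,t}).
    \]
\end{theorem}

As in \cite{Street}, $XT(t)Y^*$ means $P^X_{t/2}(P^Y_{t/2})^*$.
For $(s,y)\in U_Y$, the image $E_y(s):=(P_s^Y)^*\delta_y$ of the Dirac mass at $y$ is the element of $L^p$ determined by
\begin{equation}\label{Eqn::DefE}
    \langle g,E_y(s)\rangle=P^Y_sg(y),\qquad g\in L^q.
\end{equation}
The set
\[
    U:=\{(t,x,y):(t/2,x)\in U_X,\ (t/2,y)\in U_Y\}
\]
is an open neighborhood of $(0,\infty)\times\NX\times\NY$. On it, the kernel of $XT(t)Y^*$ is the uniquely defined function
\[
    G_t(x,y):=XT(t)Y^*\delta_y(x)=\big(P^X_{t/2}E_y(t/2)\big)(x).
\]
It is denoted by $X\overline{Y}K_t(x,y)$ in \cite{Street}.

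\begin{definition}
    A constant is \emph{admissible} if it is determined by $\kappa,D_1,C_1,a_1,a_2,M_0$. It is \emph{$j$-admissible} if it is determined by these together with $j$ and $D_2$.
\end{definition}

\begin{theorem}\label{Thm::Main}
    On $U$, the function $G_t(x,y)$ is smooth in $t$. Each $\partial_t^jG_t(x,y)$ is continuous in $(t,x)$ for fixed $y$, and continuous in $(t,y)$ for fixed $x$.
    Moreover, there are an admissible constant $c>0$ and $j$-admissible constants $C^{(j)}$ such that, for all $j\geq0$, $t>0$, $x\in\NX$, and $y\in\NY$,
    \begin{equation}\label{Eqn::Main}
        |\partial_t^jG_t(x,y)|\leq C^{(j)}\,\frac{e^{\omega_0t}\big(|\omega_0|+\sigma^{-m}\big)^j}{V_X(x,\sigma)\,V_Y(y,\sigma)}\,
        \exp\bigg(-c\Big(\frac{(\rho(x,y)\wedge\delta_0)^m}{t}\Big)^{1/(m-1)}\bigg),
    \end{equation}
    where $\sigma:=(\rho(x,y)+t^{1/m})\wedge\delta_0$ and $\wedge$ denotes the minimum.
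\end{theorem}

\begin{remark}\label{Rmk::Fewer}
    The proof gives slightly more.
    For the adjoint semigroup it uses only the continuity statements and the case $k=0$ of Proposition \ref{Prop::Interior}, whose proofs involve neither Assumption \ref{A::HypoII} nor Assumption \ref{A::HypoI}(iii).
    Both theorems therefore hold \emph{without these two hypotheses on $A^*$}.
    Also, $c$ does not depend on $a_1$ or $M_0$, and the explicit bound \eqref{Eqn::Explicit} holds without Assumption \ref{A::DoublingS}.
\end{remark}

\section{The Proof}
We may take $\omega_0=0$.
Indeed, passing from $T(t)$ to $e^{-\omega_0t}T(t)$ preserves the assumptions and multiplies $G_t$ by $e^{-\omega_0t}$, and the Leibniz rule then gives \eqref{Eqn::Main} in general.
We measure the local size of an orbit by the continuous seminorm
\[
    [f]_{x,\delta}:=\sup_{s\geq0}\|T(s)f\|_{L^p(B(x,\delta))}\leq M_0\|f\|_p.
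\]

\subsection{The interior estimate}
Let $U_X$ be the union of the sets $(\delta^m,\infty)\times B(x,a_1\delta)$ over $x\in\NX$ and $0<\delta<\delta_0$, and define $U_Y$ in the same way.
The next proposition applies equally to the adjoint data.

\begin{proposition}\label{Prop::Interior}
    The map $\phi\mapsto XT(t)\phi(z)$ extends to a linear map $f\mapsto P_t^Xf(z)$ from $L^p$ to the continuous functions on $U_X$.
    There is $L=L(\kappa,D_1,C_1,a_2)\geq1$ such that the following hold for $x\in\NX$, $0<\delta<\delta_0$, and $f\in L^p$.
    \begin{enumerate}[(a)]
        \item The map $t\mapsto P^X_tf$ is smooth from $(\delta^m,\infty)$ to $C(B(x,a_1\delta))$. For $t>\delta^m$, $z\in B(x,a_1\delta)$, and $k\geq0$,
        \begin{equation}\label{Eqn::Interior}
            |\partial_t^kP^X_tf(z)|\leq 2\,(L\delta^{-m})^k\,(k!)^m\,V_X(x,\delta)^{-1}\,[f]_{x,\delta}.
        \end{equation}
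        \item If $f$ vanishes on $\Bb(x,\delta)$, then $t\mapsto P^X_tf(x)$, continued by zero to $t\leq0$, is smooth on $\R$, and \eqref{Eqn::Interior} holds with $z=x$ for all $t\in\R$.
    \end{enumerate}
\end{proposition}

Theorem \ref{Thm::Operators} follows from (a) with $k=0$, since a compact subset of $U_{X,t}$ is covered by finitely many balls $B(x,a_1\delta)$ with $\delta^m<t$.

To prove the proposition, give $\R\times\M$ the metric $\max\{|s-s'|^{1/m},\rho(z,z')\}$.
Its balls are the cylinders
\[
    Q(\zeta,r)=(s-r^m,s+r^m)\times B(z,r),\qquad \zeta=(s,z).
\]
Fix $x\in\NX$, $0<\delta<\delta_0$, and $\phi\in\DA$, and set
\[
    u_k(s):=\begin{cases}T(s)A^k\phi,&s\geq0,\\ 0,&s<0,\end{cases}
    \qquad\qquad
    J:=\begin{cases}\R,&\text{if $\phi$ is flat on $B(x,\delta)$},\\ (\delta^m,\infty),&\text{otherwise.}\end{cases}
\]
Fix $t\in J$ and abbreviate $Q_R:=Q((t,x),R)$.
On $Q_\delta$ we have $\partial_su_k=u_{k+1}=Au_k$ for every $k$, in the sense of $L^p(B(x,\delta))$-valued functions.
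This is because either the cylinder lies in $\{s>0\}$, or every $u_k(0)$ vanishes on $B(x,\delta)$.
Hence
\begin{equation}\label{Eqn::IsHeat}
    \tau\mapsto u_k(s+r^m\tau)\text{ is a $(z,r)$-heat function on $(-1,1)$ whenever }Q((s,z),r)\subseteq Q_\delta.
\end{equation}

\begin{lemma}\label{Lemma::Step}
    Let $N:=(2^mD_1)^{\lceil\log_2(6/a_2)\rceil}$. If $R,r>0$ and $R+3r\leq\delta$, then for all $k\geq0$,
    \[
        \|u_{k+1}\|_{L^p(Q_R)}\leq NC_1r^{-m}\|u_k\|_{L^p(Q_{R+3r})}.
    \]
\end{lemma}
\begin{proof}
    Take a maximal $a_2r$-separated set $\{\zeta_i\}$ in $Q_R$.
    The cylinders $Q(\zeta_i,a_2r)$ cover $Q_R$, and the cylinders $Q(\zeta_i,a_2r/2)$ are disjoint.
    Since $R+3r<\delta_0$, Assumptions \ref{A::Positivity} and \ref{A::Doubling} give
    \[
        0<\nu(Q(\zeta_i,3r))\leq N\nu(Q(\zeta_i,a_2r/2))<\infty.
    \]
    In particular, $\{\zeta_i\}$ is countable.
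    If $\eta\in Q(\zeta_i,r)$, then $Q(\zeta_i,a_2r/2)\subseteq Q(\eta,2r)\subseteq Q(\zeta_i,3r)$, so the first of these cylinders carries at least the fraction $1/N$ of the measure of the second.
    By disjointness, $\eta$ lies in at most $N$ of the $Q(\zeta_i,r)$.

    By \eqref{Eqn::IsHeat}, Assumption \ref{A::HypoII}, and the inequality $(a_2r)^m\leq a_2r^m$,
    \[
        \|u_{k+1}\|_{L^p(Q(\zeta_i,a_2r))}\leq C_1r^{-m}\|u_k\|_{L^p(Q(\zeta_i,r))}.
    \]
    Raise this to the power $p$, sum over $i$, and use $N^{1/p}\leq N$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop::Interior}]
    Apply Assumption \ref{A::HypoI} to the heat functions $\tau\mapsto u_k(t+\delta^m\tau)$.
    Parts (i) and (iii) show that $Xu_0$ is a smooth map $J\to C(B(x,a_1\delta))$, with $k$-th derivative $Xu_k$.
    Let $\theta:=2^{-1/m}$, so that $Q_{\theta\delta}$ contains $(t-\delta^m/2,t+\delta^m/2)\times B(x,\delta/2)$.
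    Part (ii) gives
    \[
        \sup_{B(x,a_1\delta)}|Xu_k(t)|\leq V_X(x,\delta)^{-1}\delta^{-m/p}\|u_k\|_{L^p(Q_{\theta\delta})}.
    \]
    For $k\geq1$, use Lemma \ref{Lemma::Step} $k$ times with $r=(1-\theta)\delta/(3k)$. As $k^k\leq e^kk!$, we get
    \[
        \|u_k\|_{L^p(Q_{\theta\delta})}\leq(L\delta^{-m})^k(k!)^m\|u_0\|_{L^p(Q_\delta)},\qquad L:=NC_1\Big(\frac{3e}{1-\theta}\Big)^m,
    \]
    and this is trivial for $k=0$.
    Finally, $\delta^{-m/p}\|u_0\|_{L^p(Q_\delta)}\leq2[\phi]_{x,\delta}$.
    Thus $Xu_0$ satisfies \eqref{Eqn::Interior}, with $f=\phi$, on all of $J\times B(x,a_1\delta)$.

    Given $f\in L^p$, take $\phi_n\in\DA$ converging to $f$.
    The estimate just proved, applied to $\phi_n-\phi_{n'}$, shows that $XT(t)\phi_n$ and each of its $t$-derivatives converge uniformly on every set $(\delta^m,\infty)\times B(x,a_1\delta)$.
    The limit does not depend on the sequence. It defines $P^X_tf$ and satisfies (a).
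    In case (b), Assumption \ref{A::Locality} lets us choose the $\phi_n$ flat on $B(x,\delta)$.
    Then $J=\R$, and the same convergence holds on $\R\times B(x,a_1\delta)$ for the functions continued by zero. This proves (b).
\end{proof}

\subsection{The kernel as an orbit}\label{Section::Orbit}
Let $h\geq0$. By density, $P^X_{t+h}f(x)=P^X_tT(h)f(x)$ for $(t,x)\in U_X$ and $f\in L^p$.
By \eqref{Eqn::DefE}, the corresponding identity for $P^Y$ says that
\begin{equation}\label{Eqn::EOrbit}
    E_y(s+h)=T(h)E_y(s),\qquad (s,y)\in U_Y.
\end{equation}
Together these show that $(P^X_tE_y(s))(x)$ depends on $t$ and $s$ only through their sum. Therefore, wherever both sides are defined,
\begin{equation}\label{Eqn::GOrbit}
    G_{t+s}(x,y)=\big(P^X_tE_y(s)\big)(x).
\end{equation}

With $s$ and $y$ fixed in \eqref{Eqn::GOrbit}, Proposition \ref{Prop::Interior}(a) shows that $G$ is smooth in time and that its time derivatives are continuous in $(t,x)$.
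Now fix $(t,x)\in U_X$ and $j$ instead.
By the same result, $f\mapsto\partial_t^jP^X_tf(x)$ is a bounded functional on $L^p$, so it equals $\int f\overline{g}\,d\mu$ for some $g\in L^q$.
Then \eqref{Eqn::GOrbit} and \eqref{Eqn::DefE} give
\[
    \partial_t^jG_{t+s}(x,y)=\overline{P^Y_sg(y)},
\]
which is continuous in $(s,y)$.
This proves the regularity statements in Theorem \ref{Thm::Main}.

\subsection{Pointwise bounds}
Fix $t>0$, $x\in\NX$, and $y\in\NY$, and let $\sigma$ be as in Theorem \ref{Thm::Main}. Set
\[
    \delta:=\sigma/4,\qquad \lambda:=2^mL\delta^{-m},\qquad H:=8M_0^2\,V_X(x,\delta)^{-1}V_Y(y,\delta)^{-1}.
\]
We prove that, for all $j\geq0$,
\begin{equation}\label{Eqn::Explicit}
    |\partial_t^jG_t(x,y)|\leq eH\,\lambda^j(j!)^m\exp\big(-(e\lambda t)^{-1/(m-1)}\big).
\end{equation}

\medskip\noindent\emph{The case $t>2\delta^m$.}
Proposition \ref{Prop::Interior}(a) for $P^Y$, with $k=0$, and \eqref{Eqn::DefE} give $\|E_y(t/2)\|_p\leq2M_0V_Y(y,\delta)^{-1}$.
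Applying Proposition \ref{Prop::Interior}(a) to $f=E_y(t/2)$ and using \eqref{Eqn::GOrbit}, we find $|\partial_t^jG_t(x,y)|\leq H\lambda^j(j!)^m$.
This implies \eqref{Eqn::Explicit}, because $e\lambda t\geq1$.

\medskip\noindent\emph{The case $t\leq2\delta^m$.}
Here $\rho(x,y)\geq4\delta-t^{1/m}>2\delta$, so $\Bb(x,\delta)$ and $\Bb(y,\delta)$ are disjoint.
Let $\chi$ be the indicator function of $\Bb(x,\delta)$, and for $s>0$ write
\[
    E_y(s)=f_s+h_s,\qquad h_s:=\chi E_y(s).
\]
For $g\in L^q$ we have $\langle g,h_s\rangle=P^Y_s(\chi g)(y)$, and $\chi g$ vanishes on $\Bb(y,\delta)$.
By Proposition \ref{Prop::Interior}(b) for $P^Y$, this quantity is at most $2M_0V_Y(y,\delta)^{-1}\|g\|_q$ in modulus and tends to $0$ as $s\downarrow0$. That is,
\begin{equation}\label{Eqn::Weak}
    \sup_{s>0}\|h_s\|_p\leq2M_0V_Y(y,\delta)^{-1},\qquad h_s\to0\text{ weakly in $L^p$ as }s\downarrow0.
\end{equation}

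Let $\epsilon>0$.
By \eqref{Eqn::EOrbit}, $\chi T(s)f_\epsilon=h_{s+\epsilon}-\chi T(s)h_\epsilon$ for all $s\geq0$, and so \eqref{Eqn::Weak} gives
\[
    [f_\epsilon]_{x,\delta}\leq4M_0^2V_Y(y,\delta)^{-1}.
\]
Since $f_\epsilon$ vanishes on $\Bb(x,\delta)$, Proposition \ref{Prop::Interior}(b) applies to $F_\epsilon(s):=P^X_sf_\epsilon(x)$.
This function is smooth on $\R$, vanishes for $s\leq0$, and satisfies $|F_\epsilon^{(n)}|\leq H(L\delta^{-m})^n(n!)^m$ for all $n$.
Taylor's formula at $0$ and the inequalities $(j+k)!\leq2^{j+k}j!\,k!$ and $k!\leq k^k$ give, for every $k\geq0$,
\[
    |F^{(j)}_\epsilon(t)|\leq\frac{t^k}{k!}\sup_{\R}|F_\epsilon^{(j+k)}|\leq H\lambda^j(j!)^m\big(\lambda tk^{m-1}\big)^k,
\]
with the convention $0^0=1$.
For $k=\lfloor(e\lambda t)^{-1/(m-1)}\rfloor$ the last factor is at most $e^{-k}$.
Hence $|F_\epsilon^{(j)}(t)|$ is bounded by the right-hand side of \eqref{Eqn::Explicit}, for every $\epsilon>0$.

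On the other hand, by \eqref{Eqn::GOrbit},
\[
    F^{(j)}_\epsilon(t)=\partial_t^jG_{t+\epsilon}(x,y)-\partial_t^jP^X_th_\epsilon(x).
\]
As $\epsilon\downarrow0$, the first term on the right tends to $\partial_t^jG_t(x,y)$.
The second tends to $0$ by \eqref{Eqn::Weak}, since $f\mapsto\partial_t^jP^X_tf(x)$ is a bounded functional (Section \ref{Section::Orbit}).
This proves \eqref{Eqn::Explicit}.

\begin{proof}[Completion of the proof of Theorem \ref{Thm::Main}]
    We have $\lambda=8^mL\sigma^{-m}$ and $\sigma\geq\rho(x,y)\wedge\delta_0$.
    Assumptions \ref{A::Doubling} and \ref{A::DoublingS} give $V_X(x,\sigma)\leq(D_1D_2)^2V_X(x,\delta)$, and likewise for $V_Y$.
    (If $\sigma=\delta_0$, apply Assumption \ref{A::Doubling} to radii increasing to $\sigma$.)
    Thus \eqref{Eqn::Explicit} yields \eqref{Eqn::Main} for $\omega_0=0$, with
    \[
        c=(8^meL)^{-1/(m-1)},\qquad C^{(j)}=8eM_0^2(D_1D_2)^4(8^mL)^j(j!)^m.\qedhere
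    \]
\end{proof}

\end{document}
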